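\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\renewcommand{\l}{\lambda}
\renewcommand{\O}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Optimal Conditions for Orphan-Free\\ Anisotropic Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fine an $\e$-net of a convex domain must be, relative to the variation $\s$ of the metric, to guarantee connected anisotropic Voronoi regions. In every dimension $n\ge2$, the optimal bound on $\e\s$ is $0.2238\ldots$ for Du/Wang diagrams and $0.3419\ldots$ for Labelle/Shewchuk diagrams. For Du/Wang diagrams in all of $\R^n$ the optimal bound rises to $0.2938\ldots$, and the packing hypothesis can be dropped altogether, at the optimal bound $1/4$.
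\end{abstract}

\section{Introduction}

An anisotropic Voronoi diagram assigns each point of a domain to its nearest site, with lengths measured by a metric that changes from place to place. Geodesic distances are costly, so in practice the metric is frozen at one end of the segment that joins a site to a point. Labelle and Shewchuk~\cite{LS} freeze it at the site, and Du and Wang~\cite{DW} at the point. In both kinds of diagram (LS and DW, for short) a region may have pieces that are cut off from its site. These \emph{orphans} complicate the computation of the diagram, and their absence is the key hypothesis under which the dual of a planar DW diagram is known to be an embedded mesh~\cite{duals}.

Canas and Gortler~\cite{CG} proved that an $\e$-net has no orphans, in any dimension, if $\e\s\le0.09868$ (DW) or $\e\s\le0.0584$ (LS), where $\s$ is a Lipschitz-type constant of the metric. They remarked that their DW bound may be conservative. Canas~\cite{Canas} carried their argument over to sets with unequal cover and packing constants, and also considered a differential version of $\s$. For nets his constants are the same, and we know of no better ones.

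In this paper we find the optimal constants in both theorems of~\cite{CG}. We also separate the orphans that are caused by the boundary of the domain from those that are not. The table gives the largest value of $\e\s$ that guarantees an orphan-free diagram, in any dimension $n\ge2$.

\begin{center}
\begin{tabular}{lcc}
 & Du/Wang & Labelle/Shewchuk\\ \hline
$\e$-nets, convex domains & $0.2238\ldots$ & $0.3419\ldots$\\
$\e$-nets, all of $\R^n$ & $0.2938\ldots$ & in $[0.3419,\,0.354]$\\
$\e$-covers, all of $\R^n$ & $1/4$ & $0$
\end{tabular}
\end{center}

The entry $1/4$ may be unexpected. An informal example in~\cite{CG}, with two nearby sites in a DW diagram, suggests that no bound on $\e\s$ can replace the packing property. We confirm this for LS diagrams, and for DW diagrams on domains with boundary. For DW diagrams in $\R^n$, however, density alone suffices, no matter how close together the sites are.

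\section{Preliminary definitions}

Let $\O\subseteq\R^n$ be a closed set with nonempty interior. A \emph{metric} is a field $Q$ of symmetric positive definite matrices on $\O$. We write $M_p$ for the symmetric positive definite square root of $Q_p$, and $\|x\|_p=\|M_px\|$. The distance from a site $v$ to a point $p$ is either
\[ D^{DW}(v,p)=\|v-p\|_p \qquad\text{or}\qquad D^{LS}(v,p)=\|v-p\|_v . \]
Sets of sites $V\subset\O$ are always locally finite. For either choice of $D$, the region of $v\in V$ is
\[ R_v=\{p\in\O : D(v,p)\le D(w,p)\text{ for all }w\in V\}. \]
An \emph{orphan} is a connected component of $R_v$ that does not contain $v$.

\begin{definition}
Let $0\le\mu\le1$. A set $V$ is an \emph{$(\e,\mu)$-net} with respect to $D$ if
\begin{enumerate}
\item every $p\in\O$ has $D(v,p)\le\e$ for some $v\in V$ (cover property);
\item distinct $v,w\in V$ have $\max\{D(v,w),D(w,v)\}>\mu\e$ (packing property).
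\end{enumerate}
\end{definition}

For $\mu=1$ these are the asymmetric \emph{$\e$-nets} of~\cite{CG}, and for $\mu=0$ they are arbitrary \emph{$\e$-covers}. Intermediate values correspond to the Delone sets of~\cite{Canas}. A net and its diagram are always taken with respect to the same $D$.

\section{Setup}

Let $\rho$ denote the spectral norm.

\begin{definition}[\cite{CG}]
The \emph{maximum variation} of $Q$ is the least $\s$ such that $\rho(M_qM_p^{-1}-I)\le\s\|q-p\|_p$ for all $p,q\in\O$.
\end{definition}

Dividing $M$ by $\e$ leaves the diagrams unchanged and multiplies $\s$ by $\e$. When proving sufficient conditions we therefore assume that $\e=1$ and $\s\le s$. Then $M$ is continuous, and
\begin{equation}\label{eq:cmp}
\|x\|_q\le(1+s\|q-p\|_p)\,\|x\|_p \qquad (p,q\in\O,\ x\in\R^n).
\end{equation}
In particular, only finitely many sites compete for the points near any given point. Hence a point whose only nearest site is $v$ has a neighborhood in $\O$ that lies in $R_v$. Every orphan that we construct contains such a point, so it has positive volume.

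\section{Orphan-free anisotropic Voronoi diagrams}

On a convex domain we follow~\cite{CG} and show that each region is star-shaped, by examining a point of the segment towards the site at which two sites are tied. (Convexity is implicit in~\cite{CG}, where the same segments are used.) The gain comes from treating this configuration without loss. Away from the boundary, DW regions stay connected even when they are not star-shaped, and there we use a fixed-point argument. Section~\ref{sec:ex} gives the matching examples.

\subsection{Orphan-free Du/Wang diagrams}

Fix $c\in R_v$ with $c\ne v$, and let $r=\|v-c\|_c\le1$. Call a site $w\ne v$ \emph{tied} if $\|w-c\|_c=r$. Near $c$, only the finitely many tied sites affect membership in $R_v$. For a site $w$ and a point $p\in\O$, put
\[ \hat w=M_c(w-c)/r,\qquad u=M_c(p-c)/r , \]
so that $\hat v$ and all tied $\hat w$ are unit vectors. Let $S=S(u)$ be the symmetric part of $M_pM_c^{-1}-I$.

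\begin{lem}\label{lem:exp}
We have $\rho(S)\le s\|u\|$. If $w$ is tied or $w=v$, then as $u\to0$,
\[ \frac{\|w-p\|_p^2}{2r^2}=\frac12-\hat w\cdot u+\hat w^tS\hat w+O(\|u\|^2). \]
If $w$ is tied, then $\|\hat v-\hat w\|>\mu/(1+s)$.
\end{lem}
\begin{proof}
The matrix $A=M_pM_c^{-1}-I$ has $\rho(A)\le sr\|u\|\le s\|u\|$, and $\|w-p\|_p=r\|(I+A)(\hat w-u)\|$. This gives the first two claims. For the last, as in~\cite{CG}, inequality~\eqref{eq:cmp} gives
\[ \mu<\max\{\|v-w\|_v,\|v-w\|_w\}\le(1+s)\|v-w\|_c\le(1+s)\|\hat v-\hat w\|. \qedhere \]
\end{proof}

\begin{thm}\label{th:DW}
Let $\O$ be convex, and suppose that $\e\s\le s$, where
\begin{equation}\label{eq:DW1}
4s^2\left(4(1+s)^2-\mu^2\right)\le\mu^2 .
\end{equation}
Then each DW region of an $(\e,\mu)$-net is star-shaped from its site. In particular, the DW diagram of an $\e$-net is orphan-free if $\e\s$ is at most the positive root $0.2238\ldots$ of $4s^2(2s+1)(2s+3)=1$.
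\end{thm}
\begin{proof}
Suppose that $q\in R_v$ and that the segment $\overline{qv}$ leaves $R_v$. Let $c\ne v$ be the last point of the segment for which $\overline{qc}\subset R_v$. The points just past $c$ have $u=h\hat v$, with $h>0$ small. Let $w$ be tied, and put $d=\|\hat v-\hat w\|$, so that $\|\hat v+\hat w\|=\sqrt{4-d^2}$. By Lemma~\ref{lem:exp},
\begin{align*}
\frac{\|w-p\|_p^2-\|v-p\|_p^2}{2r^2}
&=\frac{hd^2}{2}+(\hat w-\hat v)^tS(\hat w+\hat v)+O(h^2)\\
&\ge\frac{hd}{2}\left(d-2s\sqrt{4-d^2}\right)+O(h^2).
\end{align*}
Since $d>\mu/(1+s)$, the bracket is positive by~\eqref{eq:DW1}. So $p\in R_v$ for all small $h$, contrary to the choice of $c$.
\end{proof}

At an interior point of $\O$ we may move in any direction, and so follow the region as the metric bends it. The next lemma gives one displacement that compensates a change of metric against all tied sites at once.

\begin{lem}\label{lem:move}
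Let $P$ be symmetric positive semidefinite, let $x$ be a unit vector, and let $0\le C\le1$. The vector $\Psi(P)=2CPx+(1-C)(x^tPx)\,x$ has norm at most $(1+C)\rho(P)$, and every $y$ with $x\cdot y\le C$ satisfies
\[ (x-y)\cdot\Psi(P)+y^tPy-x^tPx\ge0 . \]
\end{lem}
\begin{proof}
The first claim is the triangle inequality. Expanding shows that the displayed expression equals
\[ (y-Cx)^tP(y-Cx)+(1-C)(C-x\cdot y)\,x^tPx . \qedhere \]
\end{proof}

The displacement in turn determines the change of metric. We resolve this circularity with Brouwer's theorem.

\begin{thm}\label{th:int}
Suppose that $\e\s\le s$, where
\begin{equation}\label{eq:DW2}
s\left(4-\frac{\mu^2}{(1+s)^2}\right)\le1 .
\end{equation}
Then every orphan in the DW diagram of an $(\e,\mu)$-net meets $\partial\O$. In particular, if $\O=\R^n$, the diagram is orphan-free for every $\e$-cover with $\e\s\le1/4$, and for every $\e$-net with $\e\s$ at most the positive root $0.2938\ldots$ of $s(4-(1+s)^{-2})=1$.
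\end{thm}
\begin{proof}
The region $R_v$ is compact, because it is closed and its points satisfy $\|p-v\|_v\le1+s$ by~\eqref{eq:cmp}. Suppose that one of its components misses $\partial\O\cup\{v\}$. A component of a compact set is the intersection of the relatively open and closed sets that contain it. So some nonempty, relatively open and closed $B\subset R_v$ misses $\partial\O\cup\{v\}$. Let $c$ minimize $\|v-c\|_c$ over $B$.

By Lemma~\ref{lem:exp}, there is a number $C$ with $0\le C<1-\mu^2/(2(1+s)^2)$ such that $\hat v\cdot\hat w\le C$ for all tied $w$. By~\eqref{eq:DW2}, the number $\tau=1-2s(1+C)$ is positive.

For small $h>0$, the ball $\|u\|\le h$ consists of points of $\O$. On this ball $P(u)=S(u)+shI$ is positive semidefinite, with norm at most $2sh$. Apply Lemma~\ref{lem:move} with $x=\hat v$. The continuous map
\[ u\mapsto\tau h\hat v+\Psi(P(u)) \]
sends the ball into itself, so it has a fixed point $u$. Let $p$ be the corresponding point of $\O$. For tied $w$, the terms $shI$ cancel, and the two lemmas give
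\begin{align*}
\frac{\|w-p\|_p^2-\|v-p\|_p^2}{2r^2}
&=(\hat v-\hat w)\cdot u+\hat w^tP\hat w-\hat v^tP\hat v+O(h^2)\\
&\ge\tau(1-C)h+O(h^2).
\end{align*}
Since $\hat v\cdot\Psi(P)=(1+C)\hat v^tP\hat v\ge\hat v^tS\hat v$, we also have
\[ \frac{\|v-p\|_p^2}{2r^2}\le\frac12-\tau h+O(h^2). \]
For small $h$, the first estimate puts $p$ in $R_v$, and hence in $B$. The second then contradicts the choice of $c$.
\end{proof}

\subsection{Orphan-free Labelle/Shewchuk diagrams}

The optimal LS constant is given by a problem in two variables. For $s,\delta>0$ put
\[ X=1+\frac12\left(\frac1{\delta^2}-(1+s\delta)^2-\frac1{(1+s)^2}\right),\qquad
Y=\frac{\delta(1+s\delta)}{1+s}, \]
and define
\begin{equation}\label{eq:sstar}
s_*=\inf\{s>0 : X^2+Y^2=1\text{ for some }\delta>0\}.
\end{equation}
Lemma~\ref{lem:num} in the Appendix shows that $0.3419\le s_*<0.342$. The equation has the following meaning.

\begin{lem}\label{lem:form}
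Let $d=(\delta,0)$ and $b=(\delta,1)$. Then $X^2+Y^2=1$ if and only if some symmetric $2\times2$ matrix $G$ with eigenvalues $(1+s)^{-2}$ and $(1+s\delta)^2$ satisfies $d^tGd=b^tGb=1$.
\end{lem}
\begin{proof}
The matrices with $d^tGd=b^tGb=1$ are parametrized by $\gamma=d^tGb$. They have trace $\delta^{-2}+2-2\gamma$ and determinant $(1-\gamma^2)/\delta^2$. The trace has the required value exactly when $\gamma=X$, and the determinant exactly when $1-\gamma^2=Y^2$.
\end{proof}

We first extract a numerical condition from a region that is not star-shaped, and then deform it to the equation in~\eqref{eq:sstar}. Given $s,L,\delta>0$, write
\[ g_-=(1+sL)^{-2},\qquad g_+=(1+s\delta)^2,\qquad
\psi(t)=\arcsin\sqrt{\frac{t-g_-}{g_+-g_-}} . \]
Call $(s,L,\delta)$ \emph{feasible} if $L^2/\delta^2$ and $1/(1+\delta^2)$ lie in $[g_-,g_+]$ and
\[ F:=\arctan\frac1\delta+\psi\left(\frac1{1+\delta^2}\right)-\psi\left(\frac{L^2}{\delta^2}\right)\ge0 . \]

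\begin{lem}\label{lem:feas}
Let $\O$ be convex, and let $\e\s\le s$ with $0<s\le0.35$. If an LS region of an $(\e,\mu)$-net is not star-shaped from its site, then there is a feasible triple $(s,L,\delta)$ with $\max\{L,\delta\}>\mu$ and $\delta<2$.
\end{lem}
\begin{proof}
There are sites $v,w$ and a point $q\in R_v$ such that $f(p)=\|p-w\|_w^2-\|p-v\|_v^2$ is negative at some point of $\overline{vq}$. Going from that point towards $q$, let $c$ be the first zero of $f$. Put $r=\|c-v\|_v=\|c-w\|_w\le1$, and
\[ a=M_w(c-w)/r,\quad d=M_w(w-v)/r,\quad b=a+d, \]
\[ \delta=\|d\|,\quad L=\|w-v\|_v/r . \]
Then $\|a\|=1$, and the packing property gives $\max\{L,\delta\}>\mu$. The derivative of $f$ at $c$ along $c-v$ is nonnegative, and equals $2r^2(a\cdot b-1)=2r^2\,a\cdot d$. Hence $a\cdot d\ge0$. (This is the observation behind the wedge criterion of~\cite{LS}.) It follows that $\|b\|^2\ge1+\delta^2$, and that the angle $\alpha$ between $b$ and $d$ is at most $\arctan(1/\delta)$.

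Let $G=M_w^{-1}Q_vM_w^{-1}$. By~\eqref{eq:cmp} its eigenvalues lie in $[g_-,g_+]$, and $d^tGd=L^2$, $b^tGb=1$. So $L^2/\delta^2\in[g_-,g_+]$, and $g_-\le\|b\|^{-2}\le1/(1+\delta^2)<g_+$. Put $\psi_d=\psi(L^2/\delta^2)$ and $\psi_b=\psi(\|b\|^{-2})$. Both $H=(G-g_-I)/(g_+-g_-)$ and $I-H$ are positive semidefinite, so Cauchy--Schwarz gives
\[ \cos\alpha=\frac{d^tHb+d^t(I-H)b}{\|d\|\,\|b\|}
\le\sin\psi_d\sin\psi_b+\cos\psi_d\cos\psi_b . \]
Thus $\psi_d-\psi_b\le\alpha$. Since $\psi$ is increasing, $F\ge0$.

Finally, $L\le1+\|c-w\|_v/r\le2+s\delta$, and $1+\delta^2\le(1+sL)^2$. Therefore $\delta<1+2s+s^2\delta$, which implies $\delta<2$.
\end{proof}

\begin{lem}\label{lem:deform}
Let $1/3\le s\le0.35$. If $(s,L_0,\delta_0)$ is feasible, with $L_0>1$ and $\delta_0<2$, then $s_*<s$.
\end{lem}
\begin{proof}
For $\theta\in[0,1]$, the equation
\begin{equation}\label{eq:theta}
L^2=\delta^2\left(\theta g_++(1-\theta)g_-\right)
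\end{equation}
has a unique solution $\delta>0$. It is smooth in $(s,L,\theta)$, increasing in $L$, and decreasing in $\theta$. At this solution $\psi(L^2/\delta^2)=\arcsin\sqrt\theta$. We start at the value of $\theta$ that gives $(L_0,\delta_0)$, and change $L$, $s$ and $\theta$ in turn.

\emph{Decreasing $L$ to $1$.} Put $x=s\delta$. By~\eqref{eq:theta}, $L\le\delta(1+x)$. For $1\le L\le L_0$ we thus have $1/3\le sL\le x+x^2$ and $\delta<2$, so $1/4<x<7/10$. Differentiating the logarithm of~\eqref{eq:theta} in $L$, and discarding the negative term that comes from $g_-$, gives
\[ \frac1L\le\frac{\delta'}{\delta}+\frac{s\delta'}{1+x},
\qquad\text{so}\qquad
\delta\delta'\ge\frac{\delta^2(1+x)}{L(1+2x)}\ge\frac{\delta}{1+2x}. \]
The convex function $(1+2x)(1+x+x^2)/x=1/x+3+3x+2x^2$ is less than $8$ at $x=1/4$ and at $x=7/10$, and $8<s^{-2}$. Hence
\[ \delta\delta'>s(1+x+x^2)\ge s(1+sL). \]
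Let $N=1/(1+\delta^2)-g_-$. Wherever $N\ge0$, we get
\[ N'=\frac{2s}{(1+sL)^3}-\frac{2\delta\delta'}{(1+\delta^2)^2}
\le\frac{2\left(s(1+sL)-\delta\delta'\right)}{(1+sL)^4}<0 . \]
So as $L$ decreases from $L_0$ to $1$, both $N$ and $\arctan(1/\delta)$ strictly increase, while $g_+-g_-$ decreases. At $L=1$ we have $N>0$ and $F>0$.

\emph{Decreasing $s$.} By continuity, both inequalities still hold at some $s'\in(0.33,s)$, which we now fix.

\emph{Increasing $\theta$ to $1$.} Here $\delta$ decreases, so $N$ stays positive. At $\theta=1$ we have $\delta(1+s'\delta)=1$, so $\delta>3/4$. Then $N<0.14$ and $g_+-g_->0.9$, which gives $F<\pi/3+\pi/6-\pi/2=0$. Hence $F=0$ at some $\theta$.

At that $\theta$, take $G=\diag(g_-,g_+)$. Let $d,b\in\R^2$ have lengths $\delta$ and $\sqrt{1+\delta^2}$, and polar angles $\psi(\delta^{-2})$ and $\psi(1/(1+\delta^2))$. Then $d^tGd=b^tGb=1$. Since $F=0$, the pair $d,b$ is congruent to $(\delta,0),(\delta,1)$. Lemma~\ref{lem:form} gives $s_*\le s'<s$.
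\end{proof}

\begin{thm}\label{th:LS}
Let $\O$ be convex. If $\e\s\le s_*=0.3419\ldots$, then each LS region of an $\e$-net is star-shaped from its site, so the diagram is orphan-free. The same holds for an $(\e,\mu)$-net with $\mu>0$ if $\e\s\le\mu/4$.
\end{thm}
\begin{proof}
Suppose that the first claim fails, and apply Lemma~\ref{lem:feas} with $s=s_*$. If $L\le1$, then $1+\delta^2\le(1+s)^2<2$, contrary to $\max\{L,\delta\}>1$. So $L>1$, and Lemma~\ref{lem:deform} gives $s_*<s_*$.

Suppose that the second claim fails. Apply Lemma~\ref{lem:feas} with $s=\mu/4$, and put $x=s\delta<1/2$. Feasibility gives $L\le\delta(1+x)$ and $\delta^2\le sL(2+sL)$. Hence $\delta\le s(1+x)(2+x+x^2)$, and so $x\le4.125s^2<0.26$. But then
\[ \mu<\delta(1+x)\le s(1+x)^2(2+x+x^2)<4s=\mu . \qedhere \]
\end{proof}

\section{Diagrams with orphans}\label{sec:ex}

Throughout this section, the dimension $n\ge2$ is arbitrary.

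\subsection{Du/Wang diagrams with orphans}

We put sites on the unit sphere. The metric grows towards the sphere, which lets the sites be close together, and has a small ripple near the center, which creates the orphan.

\begin{thm}\label{th:DWex}
Let $0\le\mu\le1$ and $s>0$.
\begin{enumerate}
\item[(i)] If~\eqref{eq:DW1} fails, then some $(\e,\mu)$-net of a compact convex domain, with $\e\s\le s$, has a DW orphan.
\item[(ii)] If~\eqref{eq:DW2} fails, then some $(\e,\mu)$-net of $\R^n$, with $\e\s\le s$, has a DW orphan.
\end{enumerate}
\end{thm}
\begin{proof}
Both conditions fail at $s=1/2$, so we may assume $s\le1/2$. We take $\e=1$. For small $\eta>0$, put $a=s(1-\eta)^2$ and $m=1+a(1-\eta)$. Choose $\eta$ small and $d=2\sin(\theta/2)$ slightly larger than $\mu/m$, so that $d<\min\{1,\sqrt2/m\}$ and
\[ d<2a\sqrt{4-d^2}\ \text{ in case (i)},\qquad a(4-d^2)>1\ \text{ in case (ii)}. \]

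\emph{The metric.} For a unit vector $y$ and $0\le\zeta<\eta$, write $t=\|p\|$ and let
\[ M_p=\bigl(1+a(\min\{t,1\}-\eta)_+\bigr)I+a\bigl(\min\{t-\zeta,\eta-t\}\bigr)_+(2yy^t-I), \]
where $x_+=\max\{x,0\}$. This field is $a$-Lipschitz and its eigenvalues are at least $1-\eta$. Hence $\s\le a/(1-\eta)^2=s$. Also $\rho(M_p)\le\min\{m,1+t/2\}$, and $M_p=mI$ for $t\ge1$.

Let $p=te$ with $t\le1$, and let $e,w$ be unit vectors with $\|e-w\|\le1/m$. Then
\begin{equation}\label{eq:cov}
\|w-p\|_p^2\le\rho(M_p)^2\left((1-t)^2+\frac{t}{m^2}\right)\le(1+t/2)^2(1-t)^2+t\le1 .
\end{equation}
When $\zeta=0$ and $t\to0$, any unit vectors $v,w$ satisfy
\begin{equation}\label{eq:rip}
\tfrac12\left(\|w-p\|_p^2-\|v-p\|_p^2\right)=(v-w)\cdot p-2at\left((v\cdot y)^2-(w\cdot y)^2\right)+O(t^2).
\end{equation}

\emph{Case (i).} Let $\O=\{p:\|p\|\le1,\ p_1\ge\|p\|\cos(\theta/2)\}$. The two sites are $v,w=(\cos(\theta/2),\pm\sin(\theta/2),0,\dots,0)$, and $y=(1,1,0,\dots,0)/\sqrt2$. The packing property holds since $md>\mu$. A unit vector in $\O$ has inner product at least $\cos^2(\theta/2)$ with one of the sites, so it is within $d/\sqrt2<1/m$ of that site. By~\eqref{eq:cov}, the cover property holds. On $\O$ we have $(v-w)\cdot p\le td^2/2$, and $(v\cdot y)^2-(w\cdot y)^2=\sin\theta$. So~\eqref{eq:rip} is at most
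\[ \frac{td}{2}\left(d-2a\sqrt{4-d^2}\right)+O(t^2). \]

\emph{Case (ii).} Let $v=y=(1,0,\dots,0)$ and $w^\pm=(\cos\theta,\pm\sin\theta,0,\dots,0)$. These three sites are at least $d$ apart. Add sites at Euclidean distance more than $1/m$ from all others: first a maximal family on the unit sphere, and then a maximal family outside it. By maximality and~\eqref{eq:cov}, the result is a $(1,\mu)$-net of $\R^n$. The average of~\eqref{eq:rip} over $w=w^\pm$ is
\[ (1-\cos\theta)p_1-2at\sin^2\theta+O(t^2)\le\frac{td^2}{2}\left(1-a(4-d^2)\right)+O(t^2). \]

In both cases there is $t_0\in(0,\eta)$ such that each point of $\O$ on the sphere $\|p\|=t_0$ is strictly closer to $w$, or to one of $w^\pm$, than to $v$. By compactness this remains true for small $\zeta\in(0,t_0)$. At the point $\zeta v$ the metric is the identity, and $v$ is the only nearest site. The sphere separates this point from $v$, so it lies in an orphan.
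\end{proof}

\subsection{Labelle/Shewchuk diagrams with orphans}

A solution of $X^2+Y^2=1$ prescribes the metric at two sites. Lemma~\ref{lem:ext} in the Appendix extends it to the plane with variation at most $s$. To pass from $\R^2$ to $\R^n$, we let $M_p$ depend on $(p_1,p_2)$ and act as the identity on the other coordinates. This does not increase $\s$.

\begin{thm}\label{th:LSex}
There is an LS diagram with an orphan and with $\e\s\le s$ in each of the following cases:
\begin{enumerate}
\item[(i)] for any $s>s_*$, with an $\e$-net of a compact convex domain;
\item[(ii)] for $s=0.354$, with an $\e$-net of $\R^n$;
\item[(iii)] for any $s>0$, with an $\e$-cover of $\R^n$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By Lemma~\ref{lem:num}, the infimum $s_*$ is attained at some $\delta\in[0.87,0.89]$. Take $G,d,b$ from Lemma~\ref{lem:form}, and rotate them so that $G=T^{-2}$, with $T=\diag(1+s_*,1/(1+s_*\delta))$. Then $z=T^{-1}d$ and $x=T^{-1}b$ are independent unit vectors, $\|Tz\|=\delta$, and $T(x-z)$ is a unit vector orthogonal to $Tz$.

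Lemma~\ref{lem:ext} gives a metric with $M_0=I$, $M_z=T$, variation at most $s_*$, and all eigenvalues of $M$ at least $3/4$. Multiply $M_p$ by $1+\eta\min\{\|p\|,1\}$. This factor is $\eta$-Lipschitz and lies in $[1,1+\eta]$, so the new variation is at most $(1+\eta)s_*+4\eta/3$. Choose $\eta>0$ so that this is at most $s$ and $(1+\eta)\delta<1$.

The sites are $v=0$ and $w=z$. Let $f(p)=\|p-w\|_w^2-\|p\|^2$. Since $f(z)<0<f(x)$, there is a first zero $c$ of $f$ on the segment from $z$ to $x$, and $\|c-w\|_w=\|c\|<1$. For $p$ on this segment, orthogonality gives
\[ f(tp)=t^2f(p)+(t-1)^2(1+\eta)^2\delta^2 . \]
Fix $t>1$ so close to $1$ that $\|tc-w\|_w<1$, and note that $f(tc)>0$. Then take $p_0$ strictly between $z$ and $c$, so close to $c$ that $q=tp_0$ has $f(q)>0$ and $\|q-w\|_w<1$.

Let $\O$ be the triangle $vwq$, times a small cube centered at the origin if $n>2$. Its vertices are at LS distance less than $1$ from $w$, so by convexity the cover property holds for some $\e<1$. The packing property holds because $\|w-v\|_v=1$. The function $f$ is negative on $\overline{wp_0}$ (times the cube), and this set separates $q$ from $v$ in $\O$. So $q$ lies in an orphan of $v$.

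(ii) For $0.9\le\delta\le0.912$, let $\Lambda=1.354$ and $\l=1/(1+0.354\delta)$. Let $z$ be the unit vector with positive coordinates and $z_1^2=(\delta^2-\l^2)/(\Lambda^2-\l^2)$. Use the metric of Lemma~\ref{lem:ext}, with sites $v=0$ and $w^\pm=(z_1,\pm z_2,0,\dots,0)$. Then
\begin{gather*}
\|p-w^\pm\|_{w^\pm}^2-\|p\|^2=\phi(p_1)-(1-\l^2)p_2^2\mp2\l^2z_2p_2,\\
\phi(t)=(\Lambda^2-1)t^2-2\Lambda^2z_1t+\delta^2 .
\end{gather*}
The reduced discriminant $\Lambda^4z_1^2-\delta^2(\Lambda^2-1)$ is below $-0.04$ at $\delta=0.9$, and above $0.0001$ at $\delta=0.912$. At its last zero between them, $\phi$ has the double root $\delta/\sqrt{\Lambda^2-1}<1$. So for slightly larger $\delta$ there are $0<t_0<t_1<1$ with $\phi(t_0)<0<\phi(t_1)<1-t_1^2$.

Put $q=(t_1,0,\dots,0)$ and $\e=\sqrt{t_1^2+\phi(t_1)}<1$. The three sites have the packing property, since $\|z\|=1$ and $2\l z_2>1$. Complete them to an $\e$-net by Lemma~\ref{lem:fill}. The only nearest site of $q$ is $v$, and the hyperplane $p_1=t_0$ misses $R_v$. So $q$ lies in an orphan.

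(iii) The field $M_p=\diag(1+s\min\{|p_2|,\eta\},1,\dots,1)$ has $\s\le s$. For $v=0$ and $w^\pm=(s\eta/4,\pm\eta,0,\dots,0)$,
\[ \|p-w^\pm\|_{w^\pm}^2-\|p\|^2=2s\eta\,p_1(p_1-\tfrac14)\mp2\eta p_2+O(\eta^2), \]
where the error term involves no coordinate of $p$ but $p_1$. For small $\eta$, the hyperplane $p_1=1/8$ misses $R_v$, while $q=(1/2,0,\dots,0)$ is strictly closest to $v$. Apply Lemma~\ref{lem:fill} with $\e=1$.
\end{proof}

\section{Conclusion}

Theorems~\ref{th:DW} and~\ref{th:LS} allow $\e$ to be about $2.3$ and $5.9$ times larger than in~\cite{CG}, and no further increase is possible. On convex domains, the worst-case thresholds for connected and for star-shaped regions coincide. For DW diagrams the thresholds are optimal for every $\mu\in[0,1]$, with and without boundary. For small $\mu$, the conditions of~\cite{Canas} require $\e\s$ to be of order $\mu^2$. Here order $\mu$ suffices, and for DW diagrams in $\R^n$ a constant does.

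One entry of our table is not exact. The extremal LS orphan touches the boundary, and for nets of $\R^n$ we only place the threshold between $s_*$ and $0.354$. We have also not determined the optimal LS bound for $0<\mu<1$.

\section*{Appendix}

\begin{lem}\label{lem:num}
We have $0.3419\le s_*<0.342$, and the infimum in~\eqref{eq:sstar} is attained at some $\delta\in[0.87,0.89]$.
\end{lem}
\begin{proof}
Let $\Phi=X^2+Y^2$. For $s\le0.342$ and $\delta\le1$, the quantities $X$, $Y$, $X_{\delta\delta}=3\delta^{-4}-s^2$ and $Y_{\delta\delta}$ are positive. So in this range $\Phi_{\delta\delta}\ge2Y_\delta^2\ge2/(1+s)^2>1$.

Suppose that $\Phi(s,\delta)=1$ with $s\le0.342$. Then $Y\le1$ gives $\delta\le1$, and Lemma~\ref{lem:form} gives $\delta(1+s\delta)\ge1$. Hence
\[ X_s=(1+s)^{-3}-\delta(1+s\delta)\le0,\qquad Y_s=\delta(\delta-1)/(1+s)^2\le0, \]
and these inequalities persist as $s$ grows. Thus $\Phi(s',\delta)\le1$ for $s\le s'\le0.342$. Direct evaluation gives
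\begin{gather*}
\Phi(0.3419,0.8776)>1.00005,\qquad |\Phi_\delta(0.3419,0.8776)|<0.002,\\
\Phi(0.342,0.8776)<0.99997,\qquad \Phi(0.342,0.87),\ \Phi(0.342,0.89)>1.0004 .
\end{gather*}
By the first line and $\Phi_{\delta\delta}>1$, we have $\Phi(0.3419,\delta)>1.00005-0.002^2/2>1$ for all $\delta\le1$. So there is no solution with $s\le0.3419$. By the second line, there are solutions with $s$ slightly below $0.342$. By convexity, all solutions with $s\le0.342$ have $\delta\in[0.87,0.89]$, so the infimum is attained.
\end{proof}

\begin{lem}\label{lem:ext}
Let $0.34\le s\le0.354$ and $0.87\le\delta\le0.92$. Put $\Lambda=1+s$, $\l=1/(1+s\delta)$ and $T=\diag(\Lambda,\l)$, and let $z$ be a unit vector with $\|Tz\|=\delta$. Then there is a metric on $\R^2$ with $\s\le s$ such that $M_0=I$, $M=T$ at both points $z^\pm=(z_1,\pm z_2)$, and all eigenvalues of $M$ lie in $[\l,\Lambda]$.
\end{lem}
\begin{proof}
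We have $0.75<\l<0.772$, and $\nu=\Lambda\l$ lies in $[1,1.05]$. The unit vector $e=Tz/\delta$ satisfies
\[ e_1^2\Lambda^{-2}+e_2^2\l^{-2}=\delta^{-2}>1.18>(\Lambda^{-2}+\l^{-2})/2, \]
so $e_1^2\le1/2$. The vectors $\ell^\pm=(\Lambda e_1,\pm\l e_2)$ satisfy $\ell^\pm\cdot z^\pm=\delta$, and have length $\kappa\le\sqrt{(\Lambda^2+\l^2)/2}<1.103$. Define norms $N^\pm(u)=\max\{|\ell^\pm\cdot u|,\l\|u\|\}$. With $t=\min\{\|p\|,1\}$, let $M_p=\diag(m_1,m_2)$, where
\[ m_1=1+st,\qquad m_2=\l\left(1+s\min\{\delta,\,N^+(p-z^+),\,N^-(p-z^-)\}\right). \]
This field has the required values, and $\l\le m_2\le1\le m_1\le\Lambda$.

When $p$ moves by $u$, the entry $m_1$ changes by at most $s\|u\|$, and $m_2$ by at most $s\l\max_\pm N^\pm(u)$. We need these to be at most $sm_1\|u\|_p$ and $sm_2\|u\|_p$, respectively. Since $m_2\|u\|\le\|u\|_p$ and $|\ell^\pm\cdot u|\le\|M_p^{-1}\ell^\pm\|\,\|u\|_p$, it suffices to show that
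\begin{equation}\label{eq:need}
m_1m_2\ge1,\qquad \left(\frac{\nu}{m_1m_2}\right)^2e_1^2+\left(\frac{\l}{m_2}\right)^4e_2^2\le1 .
\end{equation}
By the triangle inequality, $m_2/\l\ge1+s\l(1-t)$, and also $m_2/\l\ge1+s(\delta-\kappa t)$ when $t<1$. So $m_1m_2/\l$ is bounded below by the concave functions
\[ A(t)=(1+st)(1+s\l(1-t)),\qquad B(t)=(1+st)(1+s\delta-s\kappa t), \]
the second for $t<1$.

If $t\ge\delta$, then $\l(1+st)\ge1$, so $A(t)\ge1+s$. Thus $m_1m_2\ge\nu\ge1$, and~\eqref{eq:need} follows.

Now let $t\le\delta$. We have $A(\delta)=1+s$ and $A(1/2)\ge1+0.93s$, so $A\ge1+s\delta$ on $[1/2,\delta]$. We also have $B(0)=1+s\delta\le B(1/2)$, because $\kappa<1.107<(1+s\delta)/(1+s/2)$. So $B\ge1+s\delta$ on $[0,1/2]$. Hence $m_1m_2\ge1$. Moreover $m_2/\l\ge1+s\l(1-\delta)=\nu$. The second expression in~\eqref{eq:need} is therefore at most
\[ \nu^2e_1^2+\nu^{-4}e_2^2\le(\nu^2+\nu^{-4})/2\le1 . \]
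The last step holds by convexity, since it holds at $\nu=1$ and at $\nu=1.05$.
\end{proof}

\begin{lem}\label{lem:fill}
Let $M$ be continuous on $\R^n$, with eigenvalues between two positive constants. Let $V_0$ be a finite set of sites with $\|q-w\|_w\le\e$ for all $w\in V_0$. Then $V_0$ extends to an LS $\e$-cover of $\R^n$ in which each new site $w$ has $\|q-w\|_w\ge\e$, and each pair that includes a new site has the packing property with $\mu=1$.
\end{lem}
\begin{proof}
Subject to the packing property, add first a maximal family of sites from $\Sigma=\{p:\|q-p\|_p=\e\}$, and then a maximal family from $\{p:\|q-p\|_p\ge\e\}$. The result is locally finite, and by maximality it covers the second set.

Any other point lies on a segment $\overline{qp}$ with $p\in\Sigma$. By the maximality of the first family, some site $w\in V_0\cup\Sigma$ has $\|p-w\|_w\le\e$. This site also has $\|q-w\|_w\le\e$, so by convexity it covers the whole segment.
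\end{proof}

\end{document}
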